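\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{State transfer from a single NV center to a superconducting qubit beyond the square-root cooperativity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a deterministic scheme that moves an unknown state from a single nitrogen-vacancy (NV) center to a superconducting (SC) qubit through an electro-optic link of cooperativity $C$. We prove that transfer by the exchange of one photon has an error of at least $(1-o(1))/\sqrt C$ for all pulse shapes. In our scheme the spin instead displaces a squeezed microwave field, and the SC qubit coherently records the sign of the displacement. The error is at most $(2\ln C+O(1))/C$ with fast microwave control. It is $O(\ln^2C/C)$ when all couplings are bounded and both qubits decohere at the rate of the microwave resonator. A lossless microwave idler lowers the error to $(1+o(1))\ln C/C$, which we prove optimal for longitudinal spin-cavity coupling and arbitrary microwave processing. The scheme needs no heralding, memory qubit or nonclassical optical input, and it also prepares Bell states without any measurement.
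\end{abstract}

\maketitle

\section{Introduction}

Superconducting (SC) circuits offer fast gates, while nitrogen-vacancy (NV) centers offer long storage times, so a hybrid device that joins them is attractive for quantum information processing \cite{xiang}. A single NV center couples far more strongly to light than to microwaves. The electro-optic effect can bridge the two frequencies \cite{tsang,sahu,werner}. Li and Li \cite{li} proposed to connect the two qubits in this way, through an optical cavity and a microwave resonator. Their simulations gave a transfer fidelity of 0.94 and a concurrence of 0.77.

The quality of such a link is measured by its cooperativity $C$. Deterministic operations through lossy modes typically have errors of order $1/\sqrt C$ \cite{sm,schuetz,jandura}. Adiabatic and transitionless pulses \cite{dark,saha} reduce the time spent in a lossy mode, and dynamical decoupling \cite{batool} removes slow qubit noise. Better scalings are known when the target state is fixed or an attempt may fail \cite{kastoryano,borregaard}. In particular, Rosenfeld \emph{et al.} \cite{rosenfeld} reach an error of order $\ln C/C$ for heralded spin entanglement. However, to send an unknown state by such methods, the optical node needs a second qubit to hold it during failed attempts \cite{vanenk}. Squeezing-assisted transducers \cite{lau,shi} and bosonic codes \cite{albert,wang} protect information that is already in a field mode, and the spin must first write it into the lossy cavity. To our knowledge, no deterministic transfer from a lone spin has improved on $1/\sqrt C$ in this system.

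In this work, we give such a transfer. The spin weakly displaces a squeezed microwave field, and the SC qubit records the sign of the displacement and then undoes it. Several ingredients are known. Squeezing helps to detect displacements \cite{burd}, protects cat states from loss \cite{schlegel}, and improves postselected entanglement distribution \cite{prax}. Reference \cite{rosenfeld}, the closest earlier work, measures a spin-dependent displacement and applies a threshold. Coherent maps between a qubit and two displaced fields appear in Ref.~\cite{leghtas}. Our contributions are the deterministic protocol, its error bounds, and the matching lower bound.

We show that photon exchange cannot beat $1/\sqrt C$ [Eq.~(\ref{passive})], whereas the new scheme reaches $2\ln C/C$ [Eq.~(\ref{main})]. The nearly quadratic gain survives bounded couplings and all four decoherence channels of Ref.~\cite{li} [Eq.~(\ref{bounded})]. We also find the optimal error for longitudinal spin-cavity coupling, including its leading constant [Eq.~(\ref{sharp})]. All results are analytic. They concern large $C$, and Sec.~\ref{impl} explains how far present devices are from that regime.

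\section{The setup}

We use the device of Ref.~\cite{li}. The NV center (qubit 1) couples to an optical mode $a$, and the SC qubit (qubit 2) couples to a microwave mode $b$. A pump detuned by $\Delta$ from the red sideband gives, with $\hbar=1$ and in the rotating-wave approximation,
\begin{equation}
H=\Delta a^\dagger a+G(a^\dagger b+b^\dagger a)+H_1+H_2 .
\end{equation}
Here $H_1$ acts on the optical node and $H_2$ on the microwave node. The master equation is
\begin{equation}
\dot\rho=-i[H,\rho]+\big\{\kappa_1\mathcal D[a]+\kappa_2(\bar n+1)\mathcal D[b]+\kappa_2\bar n\mathcal D[b^\dagger]+\gamma_1\mathcal D[\sigma_1^z]+\gamma_2\mathcal D[\sigma_2^-]\big\}\rho ,
\label{master}
\end{equation}
where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$. We define
\begin{equation}
C=\frac{4G^2}{\kappa_1\kappa_2},\qquad \nu=2\bar n+1,\qquad b=\frac{x+ip}{\sqrt2}.
\end{equation}
The losses are intrinsic, so the baths can be neither squeezed nor monitored. Reference \cite{li} takes $\bar n=0$ and
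\begin{equation}
H_1=g_1a\sigma_1^++\text{H.c.},\qquad H_2=g_2b\sigma_2^++\text{H.c.}
\label{jc}
\end{equation}

We drive both nodes differently. The classical field $\Omega$ is applied to the same NV transition $|0\rangle\leftrightarrow|e\rangle$ as the cavity, which has coupling $g_{e0}$ and detuning $\delta_e$. Eliminating $|e\rangle$ gives a force on the cavity proportional to $|0\rangle\langle0|$. A weak cavity drive cancels its spin-independent half, leaving the longitudinal coupling
\begin{equation}
H_1=\sigma_1^z[f(t)a^\dagger+f^*(t)a],\qquad |f|=|\Omega g_{e0}/2\delta_e| .
\label{long}
\end{equation}
As in Ref.~\cite{li}, Stark shifts and emission from $|e\rangle$ are left out of the model. The microwave controls are qubit rotations, a coupling $\sigma_2^z(g_2b+\text{H.c.})$ \cite{didier}, and a parametric drive $(i\xi b^{\dagger2}+\text{H.c.})/2$. The last two can be produced by flux modulation.

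We write $|z\rangle$, $z=\pm1$, for the eigenstates of $\sigma^z$. For $H_2=0$ the Langevin equations \cite{gardiner} are
\begin{equation}
\dot a=-\Big(\frac{\kappa_1}2+i\Delta\Big)a-iGb-izf-\sqrt{\kappa_1}\,a_{\rm in},\qquad
\dot b=-\frac{\kappa_2}2b-iGa-\sqrt{\kappa_2}\,b_{\rm in},
\label{langevin}
\end{equation}
with $a_{\rm out}=a_{\rm in}+\sqrt{\kappa_1}a$ and $b_{\rm out}=b_{\rm in}+\sqrt{\kappa_2}b$.

We score a transfer by its entanglement fidelity $F$. The spin starts in a Bell state with a reference qubit, and $F$ is the final Bell-state fidelity of the reference and the SC qubit. The fidelity averaged over input states is $(2F+1)/3$. We use one known fact about local operations and classical communication (LOCC). From a pure state with Schmidt weights $(1\pm o)/2$, deterministic LOCC can reach a Bell-state fidelity of at most \cite{vidal}
\begin{equation}
\tfrac12\big(1+\sqrt{1-o^2}\big)\le1-o^2/4 .
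\label{locc}
\end{equation}

\section{Fidelity limit of photon exchange}

We first consider the couplings (\ref{jc}) at $\bar n=0$, with both modes and the SC qubit initially unexcited. We allow arbitrary time-dependent $g_1$, $g_2$ and detunings, any pump with $|G(t)|\le G$, and any final LOCC between the nodes. This class contains the transfer of Ref.~\cite{li} and all its pulse-shaped versions. NV dephasing is a random detuning, so it suffices to treat each realization of it.

Let the spin start with one excitation. Denote the amplitudes in the modes by $c_a,c_b$, and the excitation probabilities of the two nodes by $P_1,P_2$. The current $j$ between the nodes obeys $|j|\le2G|c_ac_b|$, and
\begin{equation}
\dot P_1=-j-\kappa_1|c_a|^2,\qquad \dot P_2\le j-\kappa_2|c_b|^2 .
\end{equation}
Set $\eta=(\sqrt{1+C}-1)/(\sqrt{1+C}+1)$, which solves $(1-\eta)^2G^2=\eta\kappa_1\kappa_2$. Then
\begin{equation}
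\frac{d}{dt}(\eta P_1+P_2)\le-\big(\sqrt{\eta\kappa_1}|c_a|-\sqrt{\kappa_2}|c_b|\big)^2,\qquad\text{so}\qquad \eta P_1+P_2\le\eta .
\label{lyap}
\end{equation}
The number $\eta$ is the familiar steady-state efficiency of two coupled resonators \cite{kurs}, and similar bounds are known in spin control \cite{khaneja}.

Let $q$ be the final value of $P_2$ and let $\beta=1/(\sqrt{1+C}-1)$. By Eq.~(\ref{lyap}), the excitation is lost with probability $\ell=1-P_1-P_2\ge2\beta q$. After a loss, both basis inputs have produced the same vacuum state. The output and the reference therefore disagree in the $z$ basis with probability at least $\ell/2$, so $1-F\ge\beta q$.

Next, assign the reference and the baths to the optical node. The total state is then pure with Schmidt weights $q/2$ and $1-q/2$, so Eq.~(\ref{locc}) gives $1-F\ge(1-q)^2/4$. The larger of these two bounds is smallest where they cross. Every photon-exchange scheme thus obeys
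\begin{equation}
1-F\ge\beta\big(\sqrt{1+\beta}-\sqrt\beta\big)^2=\frac{1-o(1)}{\sqrt C}.
\label{passive}
\end{equation}

\section{High fidelity state transfer with a squeezed resonator}
\label{transfer}

We now turn to the coupling (\ref{long}). The optical cavity starts empty, and the SC qubit waits uncoupled in its ground state until step (iii).
\begin{enumerate}
\item[(i)] Prepare the resonator in a zero-mean Gaussian state with one quadrature squeezed to variance $v_0$. The vacuum has variance $1/2$.
\item[(ii)] Apply the pump and the force for a time $T$, shifting $p$ by about $zd$.
\item[(iii)] Set the SC qubit to the sign of $p$ by a unitary, and let it control a displacement that removes the shift.
\item[(iv)] Measure $\sigma_1^x$, and apply $\sigma_2^z$ if the result is $-1$.
\end{enumerate}
Ideally, steps (i)--(iii) map $|z\rangle_1$ to $|z\rangle_1|z\rangle_2$. Step (iv), which we take to be perfect, then completes the transfer for either outcome \cite{zhou}. Since $z$ is conserved until that step, $F$ is at least the Bell-state fidelity $F_B$ that steps (i)--(iii) produce from an equal superposition. In this section steps (i) and (iii) are instantaneous.

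The idea is simple. A shift $d$ costs a dephasing of order $d^2/(C\kappa_2T)$ through optical loss and $d^2\kappa_2T$ through microwave loss. A vacuum probe needs $d\gtrsim1$, which gives $1/\sqrt C$ again. With a squeezed probe, $d$ only has to exceed the noise $\sqrt{\kappa_2T}$ that enters during the pulse.

To make this exact, let $h(t)$ be a trapezoid of height $h_0$ that vanishes at $0$ and $T$, with ramps of duration $\epsilon T\le T/2$. We choose
\begin{equation}
\chi(t)=G\int_0^te^{\kappa_2(t-t')/2}h(t')\,dt',\qquad f=\Delta h-i\Big(\dot h-\frac{\kappa_1}2h+G\chi\Big),
\label{pulse}
\end{equation}
and introduce
\begin{equation}
s=\kappa_2T,\qquad \lambda_0=\kappa_1h_0^2T,\qquad w=\frac{4G^2(1+\kappa_1T)}{\Delta^2},\qquad d=\sqrt2\,\chi(T).
\end{equation}
Let $U_0$ be the evolution of the modes and baths without the force. Because the force is linear in the fields, the full evolution is $U_0e^{-iz\Phi}$, where $\Phi=\int_0^T(f^*a+fa^\dagger)dt$ contains the force-free Heisenberg operators. Time ordering adds only a phase proportional to $z^2=1$. For these operators, Eqs.~(\ref{langevin}) and (\ref{pulse}) give
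\begin{equation}
\frac{d}{dt}(\chi b-iha)=-f^*a-\sqrt{\kappa_2}\,\chi b_{\rm in}+i\sqrt{\kappa_1}\,ha_{\rm in}.
\end{equation}
Integrating and adding the Hermitian conjugate, we obtain
\begin{equation}
-\Phi=d\,x(T)+R,\qquad R=\int_0^T\big(\sqrt{\kappa_2}\,\chi b_{\rm in}-i\sqrt{\kappa_1}\,ha_{\rm in}\big)dt+\text{H.c.}
\end{equation}
The remainder $R$ contains only bath noise. In particular, it does not contain the antisqueezed quadrature.

NV dephasing multiplies each branch by $e^{iz\vartheta}$, with $\vartheta$ an independent Gaussian variable of variance $\gamma_1T$. We include $\vartheta$ in $R$ and purify all noise. After step (ii), the state in branch $z$ is then
\begin{equation}
e^{iz(dx+R)}|\Psi\rangle ,
\label{branch}
\end{equation}
where $|\Psi\rangle$ is the zero-mean Gaussian state reached without the force. From $\chi(t)\le e^{s/2}Gh_0t$ and $\chi(T)\ge(1-\epsilon)Gh_0T$ we find
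\begin{equation}
\langle R^2\rangle=\int_0^T(\kappa_1h^2+\nu\kappa_2\chi^2)dt+\gamma_1T\le\lambda\equiv\lambda_0\Big(1+\frac{\nu e^sCs^2}{12}\Big)+\gamma_1T,\qquad
d^2\ge\frac{(1-\epsilon)^2}{2}Cs\lambda_0 .
\label{lambda}
\end{equation}

Next we bound the variance $v$ of $p$ in $|\Psi\rangle$. Let $u(t)$ be the $2\times2$ propagator of Eq.~(\ref{langevin}). It is a contraction with eigenvalues $e^{-k_\pm t}$. With $\zeta=(\kappa_1-\kappa_2)/2+i\Delta$ we have $|k_+-k_-|^2=|\zeta-2G||\zeta+2G|\ge\Delta^2$, and hence
\begin{equation}
|u_{ba}(t)|=G\,\frac{|e^{-k_+t}-e^{-k_-t}|}{|k_+-k_-|}\le\frac{2G}{|\Delta|}.
\end{equation}
The optical noise therefore enters $b(T)$ with weight $|u_{ba}(T)|^2+\kappa_1\int|u_{ba}|^2dt\le w$. The microwave bath enters with weight $\kappa_2\int|u_{bb}|^2dt\le s$. We orient the initial squeezing so that $u_{bb}(T)$ rotates it into $p$, which gives
\begin{equation}
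v\le v_0+(\nu s+w)/2 .
\label{variance}
\end{equation}

We now evaluate step (iii). Write $R=cp+R'$, with the real number $c$ chosen so that $\langle\{p,R'\}\rangle=0$. Then $\lambda'=\langle R'^2\rangle\le\lambda$, and $\langle pR'\rangle=i\mu$ with $\mu$ real and $|\mu|\le\sqrt{v\lambda}$. The decoder rotates the SC qubit to $\sum_{z'}A_{z'}(p)|z'\rangle$ and then applies $e^{-i\sigma_2^z(dx+cp)}$. Up to a phase independent of $z$, the overlap of branch $z$ with $|z\rangle_2|\Psi\rangle$ is $\langle A_z(p+zd)e^{izR'}\rangle$. For a Gaussian state,
\begin{equation}
\langle e^{ikp}e^{izR'}\rangle=e^{-\lambda'/2}\,e^{-k^2v/2-ikz\mu}.
\end{equation}
We Fourier transform $A_z$ and project the final state onto the Bell state times $|\Psi\rangle$. The result is
\begin{equation}
F_B\ge e^{-\lambda}\Big|\frac12\sum_z\mathbb E\,A_z(X+zd_1)\Big|^2,\qquad d_1=d-\mu ,
\label{decode}
\end{equation}
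where $X$ is normal with mean zero and variance $v$.

Take $A_z(p)=1$ for $zp>0$ and zero otherwise. Each expectation then equals $1-Q(d_1/\sqrt v)$, where $Q$ is the upper tail of the standard normal distribution. Since $d_1/\sqrt v\ge d/\sqrt v-\sqrt\lambda$, we arrive at a bound valid for all parameter values:
\begin{equation}
1-F\le1-F_B\le\lambda+2Q(y),\qquad y=(1-\epsilon)\sqrt{\frac{Cs\lambda_0}{\nu s+2v_0+w}}-\sqrt\lambda .
\label{finite}
\end{equation}

For $\gamma_1=0$, fixed $\bar n$ and large $C$, choose $\epsilon=1/\ln C$, $s=\epsilon/\sqrt C$ and $2v_0=w=\epsilon s$. Fix $\lambda_0$ by $y+\sqrt\lambda=\sqrt{2\ln C}$. Then $\lambda=[2\nu\ln C+O(1)]/C$ and $2Q(y)\le e^{-y^2/2}=O(1/C)$, so
\begin{equation}
1-F\le\frac{2(2\bar n+1)\ln C+O(1)}{C}.
\label{main}
\end{equation}
At any fixed microwave temperature, this eventually falls below the zero-temperature limit (\ref{passive}).

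Strong optical coupling is not needed. If $\kappa_1/\kappa_2\to\infty$ at fixed $C$, $s$, $w$, $\epsilon$ and $\lambda_0$, the bound (\ref{finite}) is unchanged, while Eq.~(\ref{pulse}) gives $f=O(G)$ and $G/\kappa_1\to0$.

\section{State transfer with bounded couplings}

We now remove the assumption of instantaneous microwave operations. First we build the decoder from finitely many pulses by quantum signal processing, which has been used before to decide the size of a displacement \cite{sinanan}. Let $\theta=\pi(p-d_1)/2d_1$. For odd $N$, let $Y$ be a random variable with density proportional to $\cos^NY$ on $(-\pi/2,\pi/2)$, and define
\begin{equation}
M(\theta)=\Pr[\cos(\theta+Y)>0].
\end{equation}
Since $M'(\theta)\propto\sin^N\theta$, this is a trigonometric polynomial of degree $N$. It satisfies $0\le M\le1$ and $M(\theta+\pi)=1-M(\theta)$. By the Fej\'er--Riesz theorem, $2M(1-M)=|B_++iB_-|^2$ for real trigonometric polynomials $B_\pm$ of degree at most $N$. Thus
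\begin{equation}
A_{+1}=M+iB_+,\qquad A_{-1}=1-M+iB_-
\end{equation}
obey $|A_{+1}|^2+|A_{-1}|^2=1$.

Theorem 3 of Ref.~\cite{motlagh} concerns two polynomials in $e^{i\theta}$ of degree at most $D$ whose squared moduli sum to one. It states that they are the output amplitudes of $D$ gates ${\rm diag}(e^{i\theta},1)$ interleaved with $D+1$ qubit rotations. Applied to $e^{iN\theta}A_{\pm1}$, it realizes our rotation with $2N$ conditional displacements $e^{i\theta\sigma_2^z/2}$ and $2N+1$ qubit rotations.

Both expectations in Eq.~(\ref{decode}) now have real part $\mathbb E\,M(\theta_0)\ge1-\Pr(|\theta_0+Y|>\pi/2)$. Here $\theta_0$ is a centered normal variable with standard deviation at most $\pi/2y$, for any $0<y\le d_1/\sqrt v$. Conditioned on $Y$, this probability increases with $|Y|$. Also, $e^{NY^2/2}\cos^NY$ decreases with $|Y|$, so $|Y|$ is stochastically smaller than the modulus of a normal variable of variance $1/N$. Replacing $Y$ by that variable gives
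\begin{equation}
1-F_B\le\lambda+4Q(y_N),\qquad \frac1{y_N^2}=\frac1{y^2}+\frac4{\pi^2N}.
\label{qsp}
\end{equation}

During decoding the optical cavity is disconnected. The remaining noise is bounded by Duhamel's formula, using contractivity of the trace norm and $\|\mathcal D[o]\rho\|_1\le2\langle(o^\dagger o)^2\rangle^{1/2}$. For $\bar n=0$, a decoder of duration $\tau$ loses a fidelity of at most
\begin{equation}
\int_0^\tau\big[\gamma_1+\gamma_2+\kappa_2\langle(b^\dagger b)^2\rangle^{1/2}\big]dt ,
\label{duhamel}
\end{equation}
with the average taken along the noiseless decoding.

We now adopt the pattern of rates used in Ref.~\cite{li}: $G=g$, a fixed ratio $\kappa_1/g$, $\bar n=0$, and $\gamma_1=\gamma_2=\kappa_2=\gamma$. We require $|f|$, $|g_2|$, $|\xi|$ and the qubit Rabi frequency to be at most $g$, and we let $L=\ln(g/\gamma)$ grow. The detuning is unrestricted, as it was in Eq.~(\ref{passive}). Choose
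\begin{equation}
T=L^2/g,\qquad \epsilon=\tfrac12,\qquad w=e^{-2r}=s,\qquad d=4\sqrt{sL},
\end{equation}
and let $N$ be the smallest odd integer above $2L$. Then $h_0\le\sqrt2d/L^2$, so $\lambda_0=O(\gamma L/g)$. Equation (\ref{pulse}) gives $|f|=O(g/\sqrt L)$, which is admissible for large $L$.

Step (i) is a parametric drive of strength $g$ for a time $t_s=r/g=O(L/g)$. The squeezed variance obeys $\dot v_0=-(2g+\gamma)v_0+\gamma/2$, so it ends below $s/2+\gamma/4g$. Between steps (ii) and (iii) we amplify $p$ with the same strength and duration. With $\Gamma=g+\gamma/2$,
\begin{equation}
x(T)=e^{\Gamma t_s}x(T+t_s)+\sqrt\gamma\int_0^{t_s}e^{\Gamma t}x_{\rm in}(T+t)\,dt .
\end{equation}
The state thus keeps the form (\ref{branch}), with $d$ replaced by $d'=e^{\Gamma t_s}d=4\sqrt L\,e^{\gamma t_s/2}$. The variance of $R$ grows by at most $\gamma d'^2/4g+2\gamma t_s$, where the last term is the NV dephasing during both drives. Since $Cs^2\to0$, the total is $\lambda=O(\gamma L^2/g)$.

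The variance of $p$ is now at most $e^{2r}(3s/2+\gamma/2g)\le2$, and that of $x$ is at most $(1+s+\gamma/g)/2\le1$. For large $L$ we may therefore take $y^2=4L$. This gives $y_N^2\ge2L$ and $4Q(y_N)\le2\gamma/g$.

It remains to bound Eq.~(\ref{duhamel}). The uncertainty relation gives $v\ge1/4$, so $|c|\le2\sqrt\lambda$. The $2N+1$ conditional displacements then need $\int|g_2|dt=O(N/d'+d')=O(\sqrt L)$, and the whole decoder takes $\tau=O(L/g)$. Put $K=\langle(b^\dagger b+1)^2\rangle$. The identity $[b,(b^\dagger b+1)^2]=(2b^\dagger b+3)b$ and the Cauchy--Schwarz inequality give $|\dot K|\le6|g_2|K^{3/4}$. Since $K^{1/4}=O(\sqrt L)$ initially, this holds throughout, and Eq.~(\ref{duhamel}) is $O(\gamma L^2/g)$. Altogether,
\begin{equation}
1-F=O\Big(\frac\gamma g\ln^2\frac g\gamma\Big)=O\Big(\frac{\ln^2C}{C}\Big).
\label{bounded}
\end{equation}
For the same rates, photon exchange has an error of at least $(1-o(1))\sqrt{\kappa_1\gamma}/2g$, even with unbounded $g_1$ and $g_2$.

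\section{Optimal error for longitudinal coupling}

We now ask how much better microwave processing could help. We keep Eq.~(\ref{long}) and an initially empty cavity, with arbitrary piecewise continuous waveforms $f(t)$ and $\Delta(t)$ fixed in advance on $[0,T]$. The pump may drive both sidebands, giving $a^\dagger(G_rb+G_bb^\dagger)+\text{H.c.}$ with fixed waveforms obeying $|G_r(t)|+|G_b(t)|\le G$. The microwave node may use any initial state, ancillas, measurements and local feedback at any time. At the end the optical cavity is discarded, and any LOCC between the spin and the microwave node is allowed. We may set $\gamma_1=\gamma_2=\bar n=0$, since these operations can simulate that noise.

Let $\mathcal L=\partial_t+\kappa_1/2+i\Delta$ and $\mathcal L^\dagger=-\partial_t+\kappa_1/2-i\Delta$. Define two functions by
\begin{equation}
\mathcal L^\dagger\phi=\kappa_1\alpha,\qquad \mathcal L\alpha+if=-\frac{G^2}{\kappa_2}\phi,\qquad \alpha(0)=\phi(T)=0 .
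\label{bvp}
\end{equation}
Integration by parts gives
\begin{equation}
\Lambda\equiv-i\int_0^T\phi^*f\,dt=\int_0^T\Big(\kappa_1|\alpha|^2+\frac{G^2}{\kappa_2}|\phi|^2\Big)dt .
\end{equation}
For $f=0$ this forces $\alpha=\phi=0$, so the linear problem (\ref{bvp}) always has a unique solution. The number $\Lambda$ controls both what the baths must learn about $z$ and what the microwave node can learn.

Consider the baths first. Define $k(t)$ by $i\phi^*(G_rb+G_bb^\dagger)+\text{H.c.}=k^*b+\text{H.c.}$, so that $|k|\le G|\phi|$. The Langevin equation for $a$ does not contain $H_2$. We multiply it by $\phi^*$, integrate, and use the input-output relations:
\begin{align}
Z&\equiv\int_0^T\Big(\sqrt{\kappa_1}\,\alpha^*a_{\rm out}+\frac{k^*b_{\rm out}}{\sqrt{\kappa_2}}\Big)dt+\text{H.c.}\nonumber\\
&=2z\Lambda+\Big[\phi^*(0)a(0)+\int_0^T\Big(\sqrt{\kappa_1}(\alpha-\phi)^*a_{\rm in}+\frac{k^*b_{\rm in}}{\sqrt{\kappa_2}}\Big)dt+\text{H.c.}\Big].
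\end{align}
The bracket contains only vacuum operators. Whatever the microwave node does, the bath observable $Z$ is therefore Gaussian with mean $2z\Lambda$. Equation (\ref{bvp}) implies $|\phi(0)|^2+\kappa_1\int|\alpha-\phi|^2dt=\kappa_1\int|\alpha|^2dt$, so its variance is at most $\Lambda$.

Measuring $Z$ would not affect the protocol. Given its value, the reference has $z$-basis probabilities $P(z|Z)$, which no later operation changes. Its Bell-state fidelity is then at most $\frac12[\sum_z\sqrt{P(z|Z)}]^2$. Averaging over $Z$ gives
\begin{equation}
F\le\frac12+\frac12\int\sqrt{P(Z|{+1})P(Z|{-1})}\,dZ\le\frac{1+e^{-2\Lambda}}2 .
\label{leak}
\end{equation}

Now consider the microwave node. Substitute $a'=a-z\alpha$, $a'_{\rm in}=a_{\rm in}+zu_1$ and $b'_{\rm in}=b_{\rm in}+zu_2$, where
\begin{equation}
u_1=-\frac{G^2\phi}{\kappa_2\sqrt{\kappa_1}},\qquad u_2=\frac{i(G_r^*\alpha+G_b\alpha^*)}{\sqrt{\kappa_2}},\qquad \int_0^T(|u_1|^2+|u_2|^2)dt\le\frac{C\Lambda}4 .
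\end{equation}
This removes $z$ from the equation for $a'$. It also removes $z$ from the equation of every microwave operator, because $a$ and $b_{\rm in}$ enter there only through $i(G_r^*a+G_ba^\dagger)+\sqrt{\kappa_2}b_{\rm in}$ and its adjoint. The evolution is thus a $z$-independent one acting on coherent bath inputs $|zu_1,zu_2\rangle$, followed by a displacement $e^{izJ}$ of the optical cavity and the output fields. Any remaining $z$-dependent phase is a spin rotation.

The Hermitian operator $J$ acts only on discarded systems. We may therefore replace $e^{izJ}$ by a measurement of $J$ and a spin rotation through the measured angle. The whole protocol is then LOCC, between the spin with its reference and everything else, applied to $\sum_z|z,z\rangle|zu_1,zu_2\rangle/\sqrt2$. The two coherent states have overlap $o\ge e^{-C\Lambda/2}$. Combining Eqs.~(\ref{locc}) and (\ref{leak}), we find
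\begin{equation}
1-F\ge\max\Big\{\frac{1-e^{-2\Lambda}}2,\ \frac{e^{-C\Lambda}}4\Big\}.
\end{equation}
Let $C\ge9$ and $\Lambda_*=C^{-1}\ln[C/(4\ln C)]$. If $\Lambda\le\Lambda_*$, the second term is at least $\ln C/C\ge\Lambda_*$. Otherwise we use the first term. In both cases
\begin{equation}
1-F\ge\frac{1-e^{-2\Lambda_*}}2=(1-o(1))\frac{\ln C}C .
\label{converse}
\end{equation}

At $\bar n=0$, Eq.~(\ref{main}) is within a factor of two of this bound. We close the gap with a lossless microwave idler $b_I$ and a nulling receiver, an idea from optical communication and sensing \cite{kennedy}. Start from the two-mode squeezed vacuum annihilated by $b-b_I^\dagger\tanh r$, and apply the pulse (\ref{pulse}). Writing $u_{bb}$ for $u_{bb}(T)$, the mode
\begin{equation}
m=\frac{b-u_{bb}b_I^\dagger\tanh r}{\sqrt{1-|u_{bb}|^2\tanh^2r}}
\end{equation}
annihilates $|\Psi\rangle$, because all added noise is vacuum noise. The displacement $e^{izdx}$ puts this mode in a coherent state $|zm_0\rangle$. Since $1-|u_{bb}|^2\le s+w$,
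\begin{equation}
4|m_0|^2\ge\frac{(1-\epsilon)^2Cs\lambda_0}{s+w+{\rm sech}^2r}.
\label{idler}
\end{equation}

The decoder sets the SC qubit to $|{-1}\rangle$ on the state $|{-m_0}\rangle$ of this mode, and to $|{+1}\rangle$ on its orthogonal complement. It then applies $e^{-i\sigma_2^zdx}$. Without $R$, the branch $z=-1$ is decoded exactly, and the other has a norm error of $\sqrt2e^{-2|m_0|^2}$. Restoring $R$ adds at most $\|(e^{izR}-1)\Psi\|\le\sqrt\lambda$ to each branch. Hence $1-F\le(\sqrt\lambda+e^{-2|m_0|^2})^2$.

Take $\epsilon$, $s$ and $w$ as for Eq.~(\ref{main}), with ${\rm sech}^2r=\epsilon s$. Choose $\lambda_0$ so that the right side of Eq.~(\ref{idler}) is $\ln C$. Then $1-F\le[\sqrt{\ln C+O(1)}+1]^2/C$. Together with Eq.~(\ref{converse}), this determines the optimum over all protocols of this section:
\begin{equation}
\inf(1-F)=(1+o(1))\frac{\ln C}{C}.
\label{sharp}
\end{equation}

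\section{Highly entangled states of the two qubits}

To entangle the qubits, we prepare the spin in an equal superposition and stop after step (iii). No measurement is involved. The upper bounds on the error were all derived for $F_B$, and the concurrence of any two-qubit state obeys $\mathcal C\ge2F_B-1$ \cite{verstraete}. Therefore
\begin{equation}
\mathcal C\ge1-2\lambda-4Q(y).
\end{equation}
With the parameters of Eq.~(\ref{main}), $1-\mathcal C\le[4\nu\ln C+O(1)]/C$. With bounded couplings and the finite decoder, $1-\mathcal C=O(\ln^2C/C)$.

For comparison, the blue-sideband scheme of Ref.~\cite{li} was reported to reach $\mathcal C=0.94$ with no decay at all. Sharing one spin excitation by photon exchange gives, by Eq.~(\ref{lyap}) and convexity of the concurrence,
\begin{equation}
\mathcal C\le\max 2\sqrt{P_1P_2}\le\sqrt\eta=1-\frac1{\sqrt C}+O(1/C).
\end{equation}
When only a Bell state is wanted, dissipative and heralded methods in other systems reach errors of order $1/C$ or less \cite{kastoryano,borregaard}. The advantage of the present operation is that it acts deterministically on an unknown input.

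\section{Implementation}
\label{impl}

We finally insert the device estimates of Ref.~\cite{li}: $\kappa_1/2\pi=0.5$ MHz, $\kappa_2/2\pi=\gamma_2/2\pi=3.5$ kHz, and $G/2\pi$ in the MHz range. Table \ref{tab} evaluates Eqs.~(\ref{finite}) and (\ref{passive}). Both columns allow instantaneous microwave operations. In each row the new scheme has a smaller error than any photon-exchange scheme.

\begin{table}[h]
\caption{\label{tab}Error bounds for $\gamma_1=\bar n=0$, $\epsilon=0.02$ and $w=10^{-3}$. The squeezing is $-10\log_{10}2v_0$.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$G/2\pi$ & $C$ & Squeezing & $s$ & $\lambda_0$ & This scheme & Photon exchange\\
\hline
1 MHz & $2.29\times10^3$ & 20 dB & 0.035 & $6.5\times10^{-3}$ & $\le9.5\times10^{-3}$ & $\ge1.59\times10^{-2}$\\
3 MHz & $2.06\times10^4$ & 15 dB & 0.018 & $1.9\times10^{-3}$ & $\le3.3\times10^{-3}$ & $\ge5.9\times10^{-3}$\\
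3 MHz & $2.06\times10^4$ & 20 dB & 0.015 & $1.25\times10^{-3}$ & $\le2.0\times10^{-3}$ & $\ge5.9\times10^{-3}$\\
10 MHz & $2.29\times10^5$ & 20 dB & 0.0055 & $2.4\times10^{-4}$ & $\le4.1\times10^{-4}$ & $\ge1.9\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

The third row gives $F\ge0.998$ and $\mathcal C\ge0.996$. It uses $T=0.68\ \mu$s, $\Delta/2\pi=336$ MHz and $|f|/2\pi<8.3$ MHz, far below the bare NV-cavity couplings quoted in Ref.~\cite{li}. A spin coherence time $1/2\gamma_1=1$ ms adds $3.4\times10^{-4}$ to $\lambda$.

The microwave requirements are harder. For the same row with $\gamma_1=0$, a decoder with $N=31$ raises the bound to $3.0\times10^{-3}$ by Eq.~(\ref{qsp}). The loss (\ref{duhamel}) stays within the remaining margin only if $\int[1+\langle(b^\dagger b)^2\rangle^{1/2}]dt<0.13\ \mu$s, which is beyond present control speeds. Better microwave coherence relaxes this condition, since that loss falls as $\kappa_2$ while the photon-exchange error falls as $\sqrt{\kappa_2}$.

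The squeezing in the table also exceeds the 11 dB prepared in a resonator in Ref.~\cite{eickbusch}, and the intrinsic cooperativities considered realistic today are of order 1 to 10 \cite{wu}. We therefore claim no advantage for existing devices. Nor do we claim one at the value $\gamma=0.01g$ simulated in Ref.~\cite{li}, since Eq.~(\ref{bounded}) concerns much smaller $\gamma/g$.

\section{Conclusion}

We have shown that the $1/\sqrt C$ error of electro-optic state transfer is a property of photon exchange and can be avoided on the same link. A squeezed microwave probe and a coherent sign decoder reduce it to $O(\ln C/C)$, deterministically and with a single spin at the optical node. Bounded couplings and qubit decoherence at the rate $\kappa_2$ cost at most one more logarithm. For longitudinal spin-cavity coupling the optimal error is $(1+o(1))\ln C/C$. The lower bound does not cover noncommuting or adaptive spin drives, and their optimum remains open.

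\end{document}
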